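\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P_0}
\newcommand{\EE}{\mathbb E_0}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\title{Minimax posterior contraction in $L_1$ for sparse\\ high dimensional linear Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a linear Hawkes process with $K$ nodes, observed for a time $T$, in which each node is excited by at most $s_0$ nodes. Rousseau, Rivoirard and Sulem obtained posterior contraction rates for the $L_1$ norm on the parameters that are exponential in $s_0$, and left open whether this is necessary. We show that the dependence is linear. For $\beta$-H\"older interaction functions the minimax rate is $\min\{1,\,s_0(T^{-\beta/(2\beta+1)}+\sqrt{\log K/T})\}$. Spike and slab posteriors attain it, with no additional logarithmic factor, in the whole range where consistent estimation is possible. A pruned posterior attains it when neither $s_0$ nor $\beta$ is known.
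\end{abstract}

\section{Introduction}

Hawkes processes describe networks, such as populations of neurons, in which an event at one node makes events at other nodes more likely for a while. In the linear model $N=(N^1,\dots,N^K)$, the intensity of $N^k$ is
\begin{equation}\label{intensity}
\lambda_t(f_k)=\nu_k+\sum_{\ell=1}^K\int_{[t-A,t)}h_{\ell k}(t-u)\,dN^\ell_u,\qquad f_k=(\nu_k,h_{1k},\dots,h_{Kk}),
\end{equation}
with background rate $\nu_k>0$ and interaction functions $h_{\ell k}\ge0$ supported in $[0,A]$. We observe $N$ on $[-A,T]$. The dimension $K$ may be much larger than $T$, but at most $s_0$ of the true functions $h^0_{\ell k}$ are non zero for each $k$. We want to estimate the true parameter $f_k^0$ in the loss
\[
\|f_k-f_k^0\|_1=|\nu_k-\nu_k^0|+\sum_\ell\|h_{\ell k}-h^0_{\ell k}\|_1 .
\]

For fixed $K$, posterior contraction is studied in \cite{DRR,SRR,DR}. In high dimension, penalised estimators are analysed in \cite{BBGM,CZG,KMP}, either for an empirical loss or under conditions such as a bounded intensity or a compatibility condition. The closest work is that of Rousseau, Rivoirard and Sulem \cite{RRS}. They take a prior which essentially allows at most $L_T\ge s_0$ active functions and estimates a single function at rate $\e_T$. They obtain a rate $v_T$ for the empirical $L_1$ distance between intensities, and from it the rate
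\begin{equation}\label{old}
e^{6AC_0L_T}(\log T+\log K)\,v_T,\qquad v_T\gg\sqrt{\log T}\Big((s_0+\sqrt{L_T})\e_T+\sqrt{s_0\log K/T}\Big),
\end{equation}
for $\|f_k-f_k^0\|_1$, where $C_0$ bounds the mean intensities. This requires $L_T\lesssim\log T$ and $\log K\lesssim T^{1/3}$. They leave open whether the exponential factor is needed, and what the best possible rate is.

We answer both questions under the hypotheses of \cite{RRS} on the process. The factor in front of $v_T$ in \eqref{old} can be replaced by $\sqrt{L_T}$ (Theorem \ref{th:comp} and Remark \ref{rk:transfer}). For general model selection priors we get the rate $L_T(\e_T+\sqrt{\log(KT)/T})$ as soon as it tends to zero (Corollary \ref{cor:msp}). For $\beta$-H\"older functions, the minimax rate is
\begin{equation}\label{rate}
\min\{1,s_0r_T\},\qquad r_T=T^{-\beta/(2\beta+1)}+\sqrt{\frac{\log K}{T}} .
\end{equation}
Spike and slab posteriors attain it at all nodes simultaneously, adapting to $s_0$ or to $\beta$ (Corollary \ref{cor:minimax}), and no estimator does better (Theorem \ref{th:lower}). A two step procedure adapts to both (Theorem \ref{th:two}). In particular $s_0$ may grow like a power of $T$, and for bounded $s_0$ the only condition on the dimension is $\log K=o(T)$.

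The exponential factor in \eqref{old} comes from waiting for windows in which all the relevant nodes are silent. We use instead the immigrants that have no children. They form a Poisson process, independent of the rest of $N$, whose rate at each node does not depend on $K$ or $s_0$. This noise prevents different interaction functions from cancelling each other in \eqref{intensity}.

\section{Bayesian inference in high dimension}

\subsection{The model and its clusters}

Let $K\ge2$, let $N$ be stationary with law $\PP$, and put $\rho^0_{\ell k}=\int h^0_{\ell k}$. The following hypotheses are in force throughout. They are those of \cite{RRS}, without the uniform bound on the functions $h^0_{\ell k}$.

\begin{hypothesis}\label{H1}
There are $c\in(0,1)$ and $R\ge1$ such that, for all $n\ge1$, every row sum and every column sum of $(\rho^0)^n$ is at most $Rc^n$.
\end{hypothesis}
\begin{hypothesis}\label{H2}
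Each set $S_0(k)=\{\ell:\rho^0_{\ell k}>0\}$ has at most $s_0$ elements, where $1\le s_0\le K$.
\end{hypothesis}
\begin{hypothesis}\label{H3}
The functions $h^0_{\ell k}$ vanish outside $[0,A]$, and $0<c_0\le\nu^0_k\le c_1$ for all $k$.
\end{hypothesis}

The letters $C$ and $\kappa$ denote large and small positive constants which may change from line to line. They depend only on $A,c,R,c_0,c_1$ and, where these appear, on the smoothness class and the fixed ingredients of the prior. We always assume that $T$ exceeds such a constant. \emph{No constant depends on $K$ or $s_0$.}

We view $N$ as a point process on $E=[K]\times\mathbb R$, which carries the product of the counting and Lebesgue measures. In the representation of \cite{HO}, immigrants of type $\ell$ arrive at rate $\nu^0_\ell$, and a point $(\ell,u)$ has children of type $j$ according to a Poisson process of intensity $h^0_{\ell j}(\cdot-u)$. An immigrant and its descendants form a cluster $\gamma$. The clusters form a Poisson process, whose intensity measure we call $\Lambda$, and $N$ is their superposition. For a function $\psi$ on $E$, write $\gamma(\psi)=\sum_{x\in\gamma}\psi(x)$, define $N(\psi)$ likewise, and set
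\[
H\psi(\ell,u)=\sum_j\int_0^Ah^0_{\ell j}(v)\psi(j,u+v)\,dv,\qquad U=\sum_{n\ge0}H^n .
\]
By Hypothesis \ref{H1}, $H^n$ has norm at most $Rc^n$ on $L_1(E)$ and on $L_\infty(E)$, hence on $L_2(E)$. The mean intensities $\mu_j=\sum_{n\ge0}\sum_\ell\nu^0_\ell((\rho^0)^n)_{\ell j}$ lie in $[c_0,C]$. Regarding $\nu^0$ and $\mu$ as functions on $E$, we have $\int\nu^0\,U\psi=\int\mu\psi$ for $\psi\ge0$.

\begin{lemma}\label{lem:cl}
(i) For $\psi,\psi'\ge0$, $\int\gamma(\psi)\gamma(\psi')\,d\Lambda=\int\mu\,(U\psi)(U\psi')$. In particular $\operatorname{Var}N(\psi)\le C\|\psi\|_2^2$ for every integrable $\psi$.

(ii) There is a constant $\theta_0>0$ with the following property. Let $F=F(N)$ be integrable, and suppose that adding a point $x$ to any configuration changes $F$ by at most $\psi(x)$, where $\psi\in L_1(E)$ and $\|\psi\|_\infty\le\theta_0$. Then $\log\EE e^{F-\EE F}\le C\|\psi\|_2^2$.

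(iii) For a suitable constant $C_1$, the event
\[
\Omega_T=\{c_0T/4\le N^\ell[0,T-A]\le N^\ell[-A,T]\le C_1T\ \text{ for all }\ell\}
\]
has probability at least $1-2Ke^{-\kappa T}$.
\end{lemma}

\begin{proof}
(i) Let $\mathbb E_x$ be the expectation for a cluster rooted at $x$. Then $\gamma(\psi)-\psi(x)$ is a compound Poisson sum over the children of $x$, and $\mathbb E_x\gamma(\psi)=U\psi(x)$. Hence $m(x)=\mathbb E_x[\gamma(\psi)\gamma(\psi')]$ satisfies $m=(U\psi)(U\psi')+Hm$. Stopping the cluster at generation $n$ and letting $n\to\infty$ gives $m=U[(U\psi)(U\psi')]$. Integrate against $\nu^0$. The variance of $N(\psi)$ is $\int\gamma(\psi)^2d\Lambda\le C\|U|\psi|\|_2^2$.

(ii) We bound the Laplace transform of a cluster by a supersolution, as in \cite{Leb}. Let $b=2/(1+c)\in(1,2)$ and $v=\sum_{n\ge0}b^nH^n\psi$. Since $bc<1$, we have $\|v\|_p\le C\|\psi\|_p$ for $p=2,\infty$. Choose $\theta_0$ so that $v\le b-1$. Then $e^v-1\le v+v^2\le bv$.

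Let $a_n(x)$ be the logarithm of $\mathbb E_xe^{\gamma(\psi)}$ for the cluster stopped at generation $n$, and $w_n=e^{a_n}-1$. Then $a_0=\psi$ and $a_{n+1}=\psi+Hw_n$. As $v=\psi+bHv$, induction gives $a_n\le v$. Therefore $w_n\le a_n+v^2$, and a second induction gives $w_n\le U(\psi+v^2)$. Letting $n\to\infty$,
\[
\int\big(e^{\gamma(\psi)}-1-\gamma(\psi)\big)\,d\Lambda\le\int\nu^0\,U(v^2)=\int\mu v^2\le C\|\psi\|_2^2 .
\]
Adding a cluster $\gamma$ changes $F$ by at most $\gamma(\psi)$, so Lemma \ref{lem:poisson} in the Appendix concludes.

(iii) For the upper bound apply (ii) to $\theta_0N^\ell[-A,T]$. For the lower bound count only the immigrants and use the Poisson tail bound.
\end{proof}

\subsection{Prior and posterior}

We take the $f_k$ independent under the prior. The likelihood factorises, so they are independent under the posterior. We therefore fix $k$ and drop it from the notation: $f=(\nu,h_1,\dots,h_K)$, with $\nu>0$ and integrable $h_\ell\ge0$, has prior $\Pi$ and true value $f^0$. Put $S(f)=\{\ell:\|h_\ell\|_1>0\}$, $S_0=S_0(k)$ and $\lambda^0_t=\lambda_t(f^0)$. For a positive predictable process $\lambda$ which is integrable on $[0,T]$, let
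\[
\cE(\lambda)=\exp\Big(\int_0^T\log(\lambda_t/\lambda^0_t)\,dN^k_t-\int_0^T(\lambda_t-\lambda_t^0)\,dt\Big).
\]
This is the terminal value of a nonnegative local martingale started at $1$, so $\EE\cE(\lambda)\le1$; see \cite{Bre}. The likelihood ratio is $\mathcal L(f)=\cE(\lambda(f))$, and
\[
\Pi(B\mid N)=\frac1{Z_T}\int_B\mathcal L(f)\,d\Pi(f),\qquad Z_T=\int\mathcal L(f)\,d\Pi(f).
\]
A \emph{model selection prior} draws $S\subset[K]$ from a law $\Pi_S$, draws the $h_\ell$, $\ell\in S$, independently from a law $\Pi_h$, and sets the other functions to zero. The rate $\nu$ is drawn independently from a fixed density on $(0,\infty)$, which we take positive, continuous and with finite mean.

Formula \eqref{intensity} defines $\lambda_t(g)$, linearly, for signed $g=(g_0,g_1,\dots,g_K)$ with $g_0\in\mathbb R$ and $g_\ell\in L_1[0,A]$. We use
\[
\|g\|_T=\frac1T\int_0^T|\lambda_t(g)|\,dt,\qquad\|g\|_{1,2}=\Big(\sum_{\ell=1}^K\|g_\ell\|_1^2\Big)^{1/2}.
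\]
Thus $\|f-f^0\|_T$ is the distance $d_{1,T}$ of \cite{DRR,RRS}. Fubini's theorem shows that on $\Omega_T$, for all signed $g$ and all parameters $f$,
\begin{equation}\label{fubini}
\|g\|_T\le C\|g\|_1,\qquad|g_0|\le\Big|\frac1T\int_0^T\lambda_t(g)\,dt\Big|+C\sum_{\ell\ge1}\|g_\ell\|_1,\qquad\|f\|_1\le C\|f\|_T .
\end{equation}
Note also that $\|f^0\|_1\le c_1+R$. We write $\cN(u,\cF)$ for the logarithm of the number of $\|\cdot\|_1$-balls of radius $u$ needed to cover $\cF$.

\subsection{Comparison of the empirical loss with the $L_1$ loss}

\begin{theorem}\label{th:comp}
There is a constant $\kappa_0>0$ such that the following holds.

(i) For every signed $g$, $\ \PP(\|g\|_T<\kappa_0\|g\|_{1,2})\le e^{-2\kappa_0T}$.

(ii) Let $\log K\le\kappa_0T$ and $\cN(u,\cF)\le\kappa_0T$. On a subset of $\Omega_T$ of probability at least $1-2e^{-\kappa_0T}$, every $f\in\cF$ satisfies
\[
\|f-f^0\|_{1,2}\le C(\|f-f^0\|_T+u),\qquad\|f-f^0\|_1\le C\sqrt{|S(f)|+s_0}\,(\|f-f^0\|_T+u).
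\]
\end{theorem}

\begin{proof}
(i) An immigrant of type $\ell$ is childless with probability $\exp(-\sum_j\rho^0_{\ell j})\ge e^{-R}$. By thinning we can write $N=\Phi+N'$, where $\Phi^1,\dots,\Phi^K$ are independent Poisson processes of rate $a=c_0e^{-R}$, independent of $N'$. We condition on $N'$ and assume $\|g\|_{1,2}=1$.

For fixed $t$ we have $\lambda_t(g)=y+\sum_\ell X_\ell$, where $y$ is now a constant and the variables $X_\ell=\int_{[t-A,t)}g_\ell(t-u)\,d\Phi^\ell_u$ are independent. Let $(X'_\ell)$ be an independent copy and $\xi_\ell=X_\ell-X'_\ell$. With probability $2aAe^{-2aA}$ the two copies of $\Phi^\ell$ have exactly one point in $[t-A,t)$ between them, and this point is uniform. Hence $\mathbb E|\xi_\ell|\ge2ae^{-2aA}\|g_\ell\|_1$. The $\xi_\ell$ are independent and symmetric, so the inequalities of Khintchine and Jensen give
\[
\mathbb E\Big|y+\sum_\ell X_\ell\Big|\ge\frac12\mathbb E\Big|\sum_\ell\xi_\ell\Big|\ge\frac1{2\sqrt2}\mathbb E\Big(\sum_\ell\xi_\ell^2\Big)^{1/2}\ge\frac1{2\sqrt2}\Big(\sum_\ell(\mathbb E|\xi_\ell|)^2\Big)^{1/2}\ge\frac{ae^{-2aA}}{\sqrt2}=:a' .
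\]
Thus $F=T\|g\|_T$ has conditional mean at least $a'T$. Adding a point $(\ell,u)$ to $\Phi$ changes $F$ by at most $\|g_\ell\|_1\1_{[-A,T]}(u)\le1$. We apply Lemma \ref{lem:poisson} to $-\theta F$, with $\theta=a'/(8a)\le1$. Since $e^x-1-x\le x^2$ for $|x|\le1$, and $T\ge A$,
\[
\PP(F\le a'T/2\mid N')\le\exp(-\theta a'T/2+2a\theta^2T)=\exp\big(-a'^2T/(32a)\big).
\]

(ii) Decreasing $\kappa_0$, we may assume that $\PP(\Omega_T^c)\le e^{-\kappa_0T}$. Apply (i) to $f_i-f^0$ for all centres $f_i$ of a minimal cover, and intersect with $\Omega_T$. If $\|f-f_i\|_1\le u$, then
\[
\|f-f^0\|_{1,2}\le u+\kappa_0^{-1}\|f_i-f^0\|_T\le u+\kappa_0^{-1}(\|f-f^0\|_T+Cu).
\]
By Cauchy--Schwarz, $\sum_\ell\|h_\ell-h_\ell^0\|_1\le\sqrt{|S(f)|+s_0}\,\|f-f^0\|_{1,2}$. The second inequality in \eqref{fubini} then bounds $|\nu-\nu^0|$.
\end{proof}

\begin{remark}\label{rk:transfer}
In \cite{RRS} the posterior is shown to concentrate on the parameters with $\|f-f^0\|_T\le v_T$ in a sieve with at most $L_T$ active functions. By \eqref{fubini} we may restrict this sieve to $\nu\le C$. Under their assumptions its entropy at radius $v_T$ is then $O(L_T(T\e_T^2+\log K))=o(T)$. So Theorem \ref{th:comp} improves \eqref{old} to $C\sqrt{L_T}\,v_T$ for every prior covered there.

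The square root in (ii) is of the right order. If $s$ of the $g_\ell$ equal $1$, the others vanish, and $g_0$ is chosen so that $\EE\lambda_t(g)=0$, then $\|g\|_1\ge As$, while $\EE\|g\|_T\le C\sqrt s$ by Lemma \ref{lem:cl}(i).
\end{remark}

\subsection{General result on contraction in $L_1$}

To reach the optimal rate we also need a sharper rate for the empirical loss. Define
\begin{align*}
B(\e)&=\Big\{f:\ \nu\ge\nu^0/2,\ \ \big(\EE\lambda_t(f-f^0)\big)^2+\sum_\ell\|h_\ell-h_\ell^0\|_2^2\le\e^2\Big\},\\
B^+(\e)&=\{f\in B(\e):\ h_\ell\ge h_\ell^0/2\text{ for all }\ell\}.
\end{align*}
Here $\EE\lambda_t(f-f^0)=\nu-\nu^0+\sum_\ell\mu_\ell\int(h_\ell-h_\ell^0)$. The errors in the $h_\ell$ add in squares, because their effect on the mean intensity can be absorbed by $\nu$.

\begin{theorem}\label{th:gen}
There are constants $\delta_0,z_0,M>0$ such that the following holds. Let $z\ge z_0$, $T\e^2\ge1$, $z\e^2\le\delta^2\le\delta_0^2$ and $\log K\le T\delta^2$. Let $\cF_T$ be a set of parameters with $|S(f)|\le L$, and assume that
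\[
\text{(i) }\ \Pi(B(\e))\ge e^{-T\e^2},\qquad\text{(ii) }\ \Pi(\cF_T^c)\le e^{-(z+2)T\e^2},\qquad\text{(iii) }\ \cN(\delta,\cF_T)\le T\delta^2 .
\]
Let $G$ be the set of $f\in\cF_T$ such that
\[
\|f-f^0\|_T\le M\delta,\qquad\|f-f^0\|_{1,2}\le M\delta,\qquad\|f-f^0\|_1\le M\sqrt{L+s_0}\,\delta .
\]
Then $\EE\Pi(G^c\mid N)\le C/z+Ce^{-T\e^2}$. If (i) holds for $B^+(\e)$, the term $C/z$ can be omitted.
\end{theorem}

\begin{proof}
We follow the scheme of \cite{GV}, with the sign tests of \cite{DRR}. Take $z_0\ge2$ and $\delta_0\le\min(1/2,\sqrt{\kappa_0})$.

\emph{The denominator.} Let $B$ be the set in (i) and $\Pi_B$ the prior conditioned on $B$. For $f\in B$ put $g=f-f^0$. Direct computation gives
\[
\mathcal L(f)^{-1}=\cE_f\,e^{Q_f},\qquad\cE_f=\cE\big((\lambda^0)^2/\lambda(f)\big),\qquad Q_f=\int_0^T\frac{\lambda_t(g)^2}{\lambda_t(f)}\,dt .
\]
By Jensen's inequality,
\[
\log Z_T\ge-T\e^2-\log\int\cE_f\,d\Pi_B-\int Q_f\,d\Pi_B .
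\]
By Markov's inequality, $\log\int\cE_f\,d\Pi_B\le zT\e^2/2$ with probability at least $1-e^{-T\e^2}$. Since $\lambda_t(f)\ge c_0/2$, Lemma \ref{lem:cl}(i) gives $\EE Q_f\le CT\e^2$. So $\int Q_f\,d\Pi_B\le zT\e^2/2$ with probability at least $1-C/z$.

If $B=B^+(\e)$, then $\lambda^0_t\le2\lambda_t(f)$, so that $|\lambda_t(g)|\le\lambda_t(f)$. Hence $Q_f\le F=\int_0^T\Upsilon(\lambda_t(g))\,dt$, where $\Upsilon(x)=\min(|x|,2x^2/c_0)$, and $\EE F\le CT\e^2$. The function $\Upsilon$ is $2$-Lipschitz. So adding a point $(\ell,u)$ changes $F$ by at most $2\|g_\ell\|_1\1_{[-A,T]}(u)$, and $\|g\|_{1,2}\le\sqrt A\,\e$. For $\delta_0$ small, Lemma \ref{lem:cl}(ii) gives $\EE e^{Q_f}\le e^{CT\e^2}$. By Jensen's inequality the same bound holds for $\int Q_f\,d\Pi_B$. For $z_0$ large, $C/z$ can therefore be replaced by $e^{-T\e^2}$ above.

Outside the exceptional events, $Z_T\ge e^{-(z+1)T\e^2}$.

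\emph{The numerator.} Let $(f_i)$ be the centres of a minimal $\delta$-cover of $\cF_T$. Set
\[
\sigma^i_t=\operatorname{sign}\lambda_t(f_i-f^0),\qquad W_i=\int_0^T\sigma^i_t\,(dN^k_t-\lambda^0_t\,dt).
\]
On $\Omega_T$ we have $\int_0^T\lambda^0_t\,dt\le CT$, and therefore $\cE(e^{\delta\sigma^i}\lambda^0)\ge\exp(\delta W_i-CT\delta^2)$. By Markov's inequality and (iii), there is an event $\Omega'\subset\Omega_T$, with $\PP(\Omega_T\setminus\Omega')\le e^{-T\delta^2}$, on which $\delta W_i\le CT\delta^2$ for all $i$.

Let $\|f-f_i\|_1\le\delta$ and $d=\|f-f^0\|_T$. On $\Omega'$, \eqref{fubini} gives
\[
\int_0^T\sigma_t^i\lambda_t(f-f^0)\,dt\ge T(d-2\|f-f_i\|_T)\ge T(d-C\delta),\qquad\int_0^T\lambda_t(f)\,dt\le T(C+d).
\]
Consequently
\[
\frac{\cE(e^{-\delta\sigma^i}\lambda(f))}{\mathcal L(f)}\ge\exp\Big(-\delta W_i+\delta\int_0^T\sigma^i_t\lambda_t(f-f^0)\,dt-\delta^2\int_0^T\lambda_t(f)\,dt\Big)\ge e^{T\delta d/2-CT\delta^2}.
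\]
Since $\EE\cE(\cdot)\le1$, for every $M'>0$ we obtain
\[
\EE\Big[\1_{\Omega'}\int_{\cF_T}\1\{\|f-f^0\|_T>M'\delta\}\,\mathcal L(f)\,d\Pi\Big]\le e^{(C-M'/2)T\delta^2}.
\]
Also $\EE\int_{\cF_T^c}\mathcal L\,d\Pi\le e^{-(z+2)T\e^2}$. We divide by the lower bound for $Z_T$, use $(z+1)\e^2\le2\delta^2$, and take $M'$ to be a large constant. This confines the posterior to $\cF_T\cap\{\|f-f^0\|_T\le M'\delta\}$, up to the stated error. Theorem \ref{th:comp}(ii) with $u=\delta$ gives the other two inequalities.
\end{proof}

\begin{corollary}\label{cor:msp}
Let $L_T\ge s_0$ and $u_T=\e_T+\sqrt{\log(KT)/T}$, with $L_Tu_T\to0$. Consider a model selection prior such that, for some sets $\mathcal H_T$, a constant $C'$ and a sequence $z_T\to\infty$,
\begin{gather*}
\Pi_S(S_0)\ge e^{-C's_0Tu_T^2},\qquad\min_{\ell\in S_0}\Pi_h(\|h-h^0_\ell\|_2\le u_T)\ge e^{-C'Tu_T^2},\\
\cN(u_T/\sqrt{L_T},\mathcal H_T)\le C'Tu_T^2,\qquad\Pi_S(|S|>L_T)+L_T\Pi_h(\mathcal H_T^c)\le e^{-z_Ts_0Tu_T^2}.
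\end{gather*}
Then $\EE\Pi(\|f-f^0\|_1>M_TL_Tu_T\mid N)\to0$ for every $M_T\to\infty$.
\end{corollary}

\begin{proof}
Take $S=S_0$, $\|h_\ell-h_\ell^0\|_2\le u_T$ for $\ell\in S_0$, and $\nu$ within $u_T$ of $\nu^0-\sum_\ell\mu_\ell\int(h_\ell-h_\ell^0)=\nu^0+O(s_0u_T)$. This gives (i) with $\e^2=Cs_0u_T^2$. Let $z\to\infty$ so slowly that $z=o(z_T)$, $z=o(M_T^2)$ and $zL_Tu_T^2\to0$. Let $\cF_T$ consist of the parameters with at most $L_T$ active functions, all in $\mathcal H_T$, and with $\nu\le e^{(z+3)T\e^2}$. Then (ii) holds. The entropy of $\cF_T$ at radius $2\sqrt{L_T}u_T$ is at most $L_T(\log(K+1)+C'Tu_T^2)+CzT\e^2$. So (iii) holds with $\delta^2=CzL_Tu_T^2$.
\end{proof}

\section{Prior models and optimal rates}

Fix $\bar\beta,D>0$. For $0<\beta\le\bar\beta$, let $\Theta(s_0,\beta)$ be the class of networks that satisfy Hypotheses \ref{H1}--\ref{H3} and whose interaction functions lie in the H\"older ball of order $\beta$ and radius $D$ on $[0,A]$. Put $J_\beta=T^{1/(2\beta+1)}$, so that $J_\beta^{-\beta}=\sqrt{J_\beta/T}$ is the first term of $r_T$ in \eqref{rate}.

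\subsection{A spike and slab prior}

Let $(\varphi_i)_{i\ge1}$ be a sufficiently regular wavelet basis of $L_2[0,A]$ as in \cite{CDV}, ordered by level. We use three standard properties. Level $l$ contains $O(2^l)$ functions. The sum of their absolute values is $O(2^{l/2})$. On the H\"older ball of order $\beta\le\bar\beta$, the coefficients of level $l$ are $O(2^{-l(\beta+1/2)})$.

The slab $\Pi_h$ is defined as follows. Draw $J\ge0$ with probabilities proportional to $e^{-2J}$, draw independent integers $n_0,\dots,n_J$ with probabilities proportional to $(1+|n|)^{-4}$, and set
\[
h=T^{-1/2}\Big(n_0+\sum_{i=1}^Jn_i\varphi_i\Big)_+ .
\]
We call $(J,n_0,\dots,n_J)$ a code. Since $\sum_{n\in\mathbb Z}(1+|n|)^{-2}<e$, the square roots of the probabilities of the codes have a finite sum $Q_0$. Summability conditions of this kind go back to \cite{BC}.

For $\omega\ge2\log K$ and $L\le K$, the prior $\Pi^{\omega,L}$ is the model selection prior with this slab in which each index enters $S$ independently with probability $e^{-\omega}$, conditioned on $|S|\le L$. There is no conditioning when $L=K$.

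\begin{theorem}\label{th:ss}
Let the network belong to $\Theta(s_0,\beta)$, let $L\ge s_0$, and set
\[
\delta_T=\sqrt{s_0(\omega+J_\beta)/T},\qquad\bar s=\min\{L,\ s_0(1+J_\beta/\omega)\}.
\]
If $\sqrt{s_0}\,\delta_T\le\kappa$, then under $\Pi^{\omega,L}$, outside a set of expected posterior mass at most $Ce^{-\omega-J_\beta}$,
\[
|S(f)|\le C\bar s,\qquad\|f-f^0\|_T+\|f-f^0\|_{1,2}\le C\delta_T,\qquad\|f-f^0\|_1\le C\sqrt{\bar s}\,\delta_T .
\]
\end{theorem}

\begin{proof}
\emph{Prior mass.} Choose $l_*$ with $2^{l_*}\asymp J_\beta$, so that $\sqrt T\asymp2^{l_*(\beta+1/2)}$. For $\ell\in S_0$, round the coefficients of $h^0_\ell$ of level at most $l_*$ to multiples of $T^{-1/2}$ and discard the others. The uniform error is $O(2^{l_*/2}T^{-1/2}+2^{-l_*\beta})=O(J_\beta^{-\beta})$. With a suitable $n_0=O(\sqrt{J_\beta})$ we obtain a code whose function satisfies
\[
h^0_\ell\le h_\ell\le h_\ell^0+CJ_\beta^{-\beta}.
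\]
At level $l$ we have $\log(1+|n_i|)\le C(1+l_*-l)$, and $\sum_{l\le l_*}2^l(1+l_*-l)\le CJ_\beta$. So this code has probability at least $e^{-CJ_\beta}$.

Take $S=S_0$ with these codes, and let $\nu$ exceed $\nu^0-\sum_\ell\mu_\ell\int(h_\ell-h_\ell^0)$ by at most $J_\beta^{-\beta}$. Since $s_0J_\beta^{-\beta}\le\kappa$, we have $\nu\ge\nu^0/2$, and $f\in B^+(C\sqrt{s_0}J_\beta^{-\beta})$. As $(1-e^{-\omega})^K\ge1/2$, these parameters have prior mass at least $e^{-s_0(\omega+CJ_\beta)}$. Condition (i) of Theorem \ref{th:gen} thus holds for $B^+(\e)$ with $\e=C\delta_T$.

\emph{The sieve.} Call a set $S$ together with its codes a configuration, and let $\pi$ be its probability before conditioning. The sum of $\sqrt\pi$ over all configurations is at most $(1+e^{-\omega/2}Q_0)^K\le e^{Q_0}$. Let $x=2(z_0+3)T\e^2$. Let $\cF_T$ consist of the parameters with $\nu\le e^x$ that come from a configuration with $\pi\ge e^{-x}$ and $|S|\le L$. The conditioning event has probability at least $1/2$, so
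\[
\Pi^{\omega,L}(\cF_T^c)\le2e^{Q_0-x/2}+Ce^{-x}\le e^{-(z_0+2)T\e^2}.
\]
There are at most $e^x$ such configurations, so (iii) holds with $\delta^2=3x/T$. Finally $\pi\le e^{-\omega|S|}$, which gives $|S|\le\min(L,x/\omega)\le C\bar s$ on $\cF_T$. Apply Theorem \ref{th:gen} with $z=z_0$.
\end{proof}

A union bound over the nodes gives the following.

\begin{corollary}\label{cor:minimax}
Assume that $s_0r_T\le\kappa$, and give every node the prior $\Pi^{\omega,L}$. Then
\[
\sup_{\Theta(s_0,\beta)}\EE\,\Pi\Big(\max_{k}\|f_k-f_k^0\|_1>Cs_0r_T\ \Big|\ N\Big)\le Ce^{-J_\beta}/K
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $\omega=2\log K+J_\beta$ and $L=K$, a prior that does not depend on $s_0$;
\item[(b)] $\omega=2\log K$ and $s_0\le L\lesssim s_0$, a prior that does not depend on $\beta$;
\item[(c)] $\omega=2\log K$ and $L=K$, a prior that depends on neither, provided that $\log K\ge J_\beta$.
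\end{itemize}
\end{corollary}

\subsection{The lower bound}

\begin{theorem}\label{th:lower}
For all $K\ge2$ and $1\le s_0\le K$, every estimator $\hat f$ of $f_k^0$, possibly randomised, satisfies
\[
\sup_{\Theta(s_0,\beta)}\PP\big(\|\hat f-f^0_k\|_1\ge\kappa\min\{1,s_0r_T\}\big)\ge\kappa .
\]
\end{theorem}

A draw from the posterior is a randomised estimator, and the zero estimator has bounded loss. Together with Corollary \ref{cor:minimax}(a), the theorem therefore shows that \eqref{rate} is the minimax rate in probability.

\begin{proof}
Let $r=\min\{1,\sqrt{\max(J_\beta,\log K)/T}\}$ and $s=\min\{s_0,K-1,\lceil1/r\rceil\}$. Then $\frac14\min\{1,s_0r_T\}\le sr\le2$ and $s\le2\sqrt T$. Put $\alpha=\kappa'r$, with $\kappa'$ a small constant.

We use networks in which all background rates equal $c_0$ and the only edges go from $s$ nodes other than $k$ to $k$, each with mass $A\alpha$. Then $(\rho^0)^2=0$ and the total mass is at most $2A\kappa'$, so Hypothesis \ref{H1} holds. The nodes other than $k$ are independent Poisson processes. Given these, $N^k$ is Poisson with intensity at least $c_0$. For two such networks $f$ and $f'$, the difference $\lambda_t(f-f')$ has mean zero and variance $c_0\sum_\ell\|h_\ell-h'_\ell\|_2^2$. Hence the Kullback--Leibler divergence between the laws of the observations is at most
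\begin{equation}\label{KL}
(T+A)\sum_\ell\|h_\ell-h'_\ell\|_2^2 .
\end{equation}
We construct a finite family of such networks. Its diameter is at most $2As\alpha$, and projecting $\hat f$ onto it at most doubles the loss. So it suffices to bound the maximal expected loss from below by a constant times $s\alpha$, for estimators with values in the family. We use the lemmas of Assouad and Fano \cite[Chapter 2]{Tsy}.

Suppose that $\log K\le J_\beta$, so that $r=J_\beta^{-\beta}$. Let $J=\lceil J_\beta\rceil$, and fix a smooth $\phi\ne0$ supported in $(0,1)$, with $\int\phi=0$ and $|\phi|\le1$. On $s$ fixed nodes put
\[
h_\ell(x)=\alpha\Big(1+\sum_{i=1}^J\sigma_{\ell i}\,\phi(Jx/A-i+1)\Big),\qquad\sigma_{\ell i}=\pm1 .
\]
These functions lie in the H\"older ball if $\kappa'$ is small. Changing one sign moves the parameter by a constant times $\alpha/J$ in $L_1$, and makes \eqref{KL} at most $CT\alpha^2/J\le C\kappa'^2$. There are $sJ$ signs, so Assouad's lemma gives the claim.

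Suppose that $\log K>J_\beta$. Form $s$ disjoint groups of $m=\lfloor(K-1)/s\rfloor$ nodes other than $k$. For large $T$, $\log m\ge\frac12\log K$. Choose one node in each group, uniformly and independently, and give it the function $h_\ell\equiv\alpha$. Changing the choice in one group makes \eqref{KL} at most $C\kappa'^2\log K\le\frac14\log m$. By Fano's inequality, applied conditionally on the other choices, each group is misidentified with probability at least $1/2$. Each such error adds $2A\alpha$ to the loss.
\end{proof}

\subsection{A two step procedure for unknown sparsity and smoothness}

The prior $\Pi^{2\log K,K}$ needs neither $s_0$ nor $\beta$, and gives $\|f-f^0\|_{1,2}\le C\sqrt{s_0}\,r_T$. When $\log K\ll J_\beta$, however, Theorem \ref{th:ss} does not exclude many small spurious functions. We remove them on a second stretch of data, using the nonnegativity of the correlations of $N$. This property was used for screening in \cite{CWS}. Unlike the two step procedure of \cite{RRS}, ours needs no lower bound on the non zero $\rho^0_{\ell k}$.

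To simplify the notation, suppose that $N$ is observed on $[-A,3T]$. Let $I=[2T,3T]$ and $\tau=(\log T)^4/\sqrt T$.

\begin{itemize}
\item \emph{Step 1.} Draw $f$ from the posterior given the data on $[-A,T]$, under the prior $\Pi^{2\log K,K}$.
\item \emph{Step 2.} For $j\in S(f)$, let $\chi_j(t)=\1\{N^j[t-A,t)=0\}$ and
\[
\hat p_j=\frac1T\int_I\chi_j(t)\,dt,\qquad\hat\mu_j=\frac{N^j(I)}T,\qquad Y_j=\frac1T\int_I\Big(1-\frac{\chi_j(t)}{\hat p_j}\Big)\big(\lambda_t(f)\,dt-dN_t^k\big),
\]
with $Y_j=\infty$ if $\hat p_j=0$. Keep $h_j$ if $\hat\mu_j\|h_j\|_1>2|Y_j|+\tau$, and otherwise replace it by $0$. Then increase $\nu$ so that $\int_0^T\lambda_t\,dt$ is unchanged. Call the result $\tilde f$.
\end{itemize}

\begin{theorem}\label{th:two}
Let $0<\beta\le\bar\beta$ and $s_0r_T\le\kappa$. For every network in $\Theta(s_0,\beta)$, with probability at least $1-e^{-\kappa(\log T)^2}$ over the data and the draw,
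\[
\|\tilde f-f^0\|_1\le Cs_0r_T .
\]
\end{theorem}

\begin{proof}
Put $g=f-f^0$. By Theorem \ref{th:ss}, Lemma \ref{lem:cl}(iii) and \eqref{fubini}, with probability at least $1-Ce^{-J_\beta}-e^{-\kappa T}$ the event $\Omega_T$ holds and
\begin{equation}\label{step1}
\|g\|_T+\|g\|_{1,2}\le C\sqrt{s_0}\,r_T,\qquad|S(f)|\le CT,\qquad\|f\|_1\le C .
\end{equation}
For fixed $f$, let $y_j=\EE\lambda_t(g)-\EE[\lambda_t(g)\mid\chi_j(t)=1]$, which does not depend on $t$. By Lemma \ref{lem:val} in the Appendix, we may also assume that $|Y_j-y_j|\le\tau/2$ and $|\hat\mu_j-\mu_j|\le\mu_j/2$ for all $j\in S(f)$.

Let $\mathcal C_j$ be the set of clusters with a point in $\{j\}\times[-A,0)$. Conditioning on $\chi_j(0)=1$ deletes the clusters in $\mathcal C_j$ and leaves the law of the others unchanged. Let $\psi_\ell$ be the function equal to $g_\ell(-u)$ at $(\ell,u)$ for $u\in[-A,0)$, and to zero elsewhere. Then
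\[
y_j=\sum_\ell y_{j\ell},\qquad y_{j\ell}=\int_{\mathcal C_j}\gamma(\psi_\ell)\,d\Lambda .
\]
We have $y_{jj}=\mu_j\int g_j$, because $\gamma(\psi_j)=0$ outside $\mathcal C_j$. For $\ell\notin S_0$ we have $g_\ell=h_\ell\ge0$, so $y_{j\ell}\ge0$. Finally, bound the indicator of $\mathcal C_j$ by $\gamma(\1_{\{j\}\times\mathbb R})$. Lemma \ref{lem:cl}(i) gives
\[
|y_{j\ell}|\le\Gamma_{j\ell}\|g_\ell\|_1,\qquad\Gamma=V^{\top}\operatorname{diag}(\mu)V,\qquad V=\sum_{n\ge0}(\rho^0)^n .
\]
The matrix $\Gamma$ is symmetric and nonnegative, with row sums at most $C$ by Hypothesis \ref{H1}. Its spectral norm is therefore at most $C$.

Let $j\notin S_0$ be kept, and put $w_j=\sum_{\ell\in S_0}\Gamma_{j\ell}\|g_\ell\|_1$. Then
\[
\tfrac32\mu_j\|h_j\|_1>2|Y_j|+\tau\ge2y_j\ge2\mu_j\|h_j\|_1-2w_j ,
\]
so $\|h_j\|_1\le4w_j/c_0$. The total mass of such functions is at most $C\sum_{\ell\in S_0}\|g_\ell\|_1\le C\sqrt{s_0}\,\|g\|_{1,2}$.

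Let $j\in S_0\cap S(f)$ be removed. Then $\frac12\mu_j\|h_j\|_1\le2|y_j|+2\tau$. By the bound on the spectral norm, $\sum_{j\in S_0}|y_j|\le C\sqrt{s_0}\,\|g\|_{1,2}$. Adding the contributions, and using \eqref{step1} and $\tau\le r_T$, we get
\[
\sum_\ell\|\tilde h_\ell-h_\ell^0\|_1\le C\sqrt{s_0}\,\|g\|_{1,2}+Cs_0\tau\le Cs_0r_T .
\]
By construction $|T^{-1}\int_0^T\lambda_t(\tilde f-f^0)\,dt|\le\|g\|_T$, so \eqref{fubini} gives the same bound for $|\tilde\nu-\nu^0|$.
\end{proof}

\section{Discussion}

Theorem \ref{th:comp} does not involve the prior, and it applies to any estimator with values in a set of entropy $o(T)$. It plays the role of a restricted eigenvalue condition, and its proof is in the spirit of the small ball method \cite{Men}. For fixed $K$, the Gram matrix of a Hawkes process was bounded from below in \cite{HRR}. In high dimension, \cite{KMP} assume a random compatibility condition and obtain the rate $s_0\log(KT)/\sqrt T$ in a parametric model. The results of \cite{CZG} allow inhibition, which we do not, but require a bounded intensity and $\log K=O(T^{1/5})$. Unbounded intensities are allowed in \cite{BLM}, for a graphon model with a common temporal kernel.

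The two terms of $r_T$ are those found for sparse additive regression in \cite{RWY}. Minimax lower bounds for a univariate Hawkes process appear in \cite{RBS}. The authors of \cite{Lin} show that $T\asymp\log K$ is necessary and sufficient to recover the graph, for a known exponential kernel, fixed sparsity and weak interactions. Their lower bound uses the same star shaped networks as Theorem \ref{th:lower}. In our model, Theorem \ref{th:ss} with $\omega=2\log K$ and $L=K$ gives $\max_{\ell,k}\|h_{\ell k}-h^0_{\ell k}\|_1\le C\sqrt{s_0}\,r_T$ whenever $s_0r_T\le\kappa$. Thresholding a posterior draw then recovers the whole graph if the non zero $\rho^0_{\ell k}$ exceed twice this bound, with no weak interaction assumption.

Some questions remain. When $\log K\ll J_\beta$ and both $s_0$ and $\beta$ are unknown, we reach the minimax rate only after pruning, and Theorem \ref{th:two} concerns one node at a time. We do not know whether the pruning is necessary. The lattice in the slab serves to avoid logarithmic factors, which Corollary \ref{cor:msp} typically incurs for continuous slabs. We have not studied how to compute the posterior.

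\section{Appendix}

\subsection{An inequality for Poisson functionals}

The following lemma is a known consequence of a covariance identity; see \cite{HP,GL}. We recall the argument.

\begin{lemma}\label{lem:poisson}
Let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $\Lambda$, and let $F=F(\eta)$ be integrable. Suppose that $\nabla_xF=F(\eta+\delta_x)-F(\eta)$ satisfies $|\nabla_xF|\le G(x)$ for a deterministic function $G$. Then
\[
\log\mathbb Ee^{F-\mathbb EF}\le\int(e^G-1-G)\,d\Lambda .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite and, by truncation and Fatou's lemma, that $F$ is bounded. By \cite[Theorem 20.2]{LP}, square integrable functionals $F',F$ with square integrable differences satisfy
\[
\operatorname{Cov}(F',F)=\mathbb E\int\!\!\int_0^1(\nabla_xF')\,(P_t\nabla_xF)\,dt\,\Lambda(dx),
\]
where the $P_t$ are Markov operators. Take $F'=e^{\theta F}$ with $0\le\theta\le1$. We have $|\nabla_xF'|\le(e^{\theta G(x)}-1)F'$ and $|P_t\nabla_xF|\le G(x)$. Hence $\frac d{d\theta}\log\mathbb Ee^{\theta(F-\mathbb EF)}\le\int G(e^{\theta G}-1)\,d\Lambda$. Integrate over $\theta\in[0,1]$.
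\end{proof}

\subsection{The statistics of the second step}

\begin{lemma}\label{lem:val}
In the setting of Theorem \ref{th:two}, the probability that \eqref{step1} holds while $|Y_j-y_j|>\tau/2$ or $|\hat\mu_j-\mu_j|>\mu_j/2$ for some $j\in S(f)$ is at most $e^{-\kappa(\log T)^2}$.
\end{lemma}

\begin{proof}
Replace the clusters whose immigrants arrive before time $T$ by an independent copy. The resulting process has law $\PP$ and is independent of $f$. It differs from $N$ on $[2T-A,3T]$ only if an old or a new cluster of this kind has a point there. Such a point has generation at least $T/A-1$. By Hypothesis \ref{H1}, the expected number of such points is at most $CKTc^{T/A}$. This is at most $e^{-\kappa T}$, because $s_0r_T\le\kappa$ makes $\log K/T$ small. So we may treat $f$ as fixed, with $\|f\|_1\le C$. Since $|S(f)|\le CT$, it is enough to consider one index $j$.

The statistics $Y_j$ and $\hat\mu_j$ are functions of the averages over $I$ of the six measures
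\[
\chi_j\,dt,\quad dN^j,\quad\lambda(f)\,dt,\quad\chi_j\lambda(f)\,dt,\quad dN^k,\quad\chi_j\,dN^k .
\]
Cut $I$ into $\lceil T/A\rceil$ equal blocks, of length between $A/2$ and $A$. Each average has the form $T^{-1}\sum_i\zeta_i$, where $\zeta_i$ is the mass of block $i$. Put $a_\ell=\|h_\ell\|_1+\1\{\ell\in\{j,k\}\}$, so that $\sum_\ell a_\ell\le C$. Then $0\le\zeta_i\le C+\sum_\ell a_\ell N^\ell(I_i)$ for an interval $I_i$ of length at most $2A$. Lemma \ref{lem:cl}(ii) gives $\EE e^{\kappa\zeta_i}\le C$.

Let $m=(\log T)^2$ and $F=\sum_i\min(\zeta_i,m)$. The probability that $F\ne\sum_i\zeta_i$ and the difference of their means are both at most $CTe^{-\kappa m}$. Only points with times in $[2T-A,3T]$ affect $F$. Adding a point of type $\ell\ne j$ changes $F$ by at most $a_\ell$. Adding a point of type $j$ affects at most four blocks, and so changes $F$ by at most $4m$. Lemma \ref{lem:cl}(ii), applied to $\pm F\log T/(m\sqrt T)$, gives
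\[
\PP\big(|F-\EE F|>Cm\sqrt T\log T\big)\le2e^{-(\log T)^2}.
\]
Thus, outside an event of probability at most $e^{-\kappa(\log T)^2}$, all six averages are within $C(\log T)^3/\sqrt T$ of their means.

These means are bounded by $C$, and the mean of $\hat p_j$ is $e^{-\Lambda(\mathcal C_j)}\ge e^{-A\mu_j}\ge\kappa$. Since $\chi_j$ is predictable, $dN^k_t$ may be replaced by $\lambda^0_t\,dt$ when taking expectations. So substituting the means for the averages turns $Y_j$ into $y_j$ and $\hat\mu_j$ into $\mu_j$. Both errors are at most $C(\log T)^3/\sqrt T=o(\tau)$.
\end{proof}

\end{document}
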